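\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Min}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spanop}{span}
\title[A short proof of the denominator bound]{A short proof of the denominator bound for \texorpdfstring{$p$}{p}-frame energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Park's theorem on the energy with kernel
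$\abs{x\cdot y}^{p}$ on $\Sph$: if $p=a/b$ in lowest terms, then each
minimizer can be replaced by one with boundedly many atoms, and if
$b\ge d$, then all minimizers have finite support. The earlier proofs
construct an algebraic curve by Nash curve selection and count divisors
on its normalization. Ours takes place on one small holomorphic disc. It
fixes a point where a Wronskian is nonzero and produces a zero at that
point by intersecting a projective algebraic set with a hyperplane. The
same argument, unchanged, proves Park's finite-rank theorem for
irrational exponents.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $d\ge2$ and $p>0$. The $p$-frame energy of a Borel probability
measure $\mu$ on the unit sphere $\Sph\subset\R^d$ is
\[
 I_p(\mu)=\iint K_p(x,y)\,d\mu(x)\,d\mu(y),\qquad
 K_p(x,y)=\abs{x\cdot y}^p.
\]
Minimizers exist by weak compactness, and one asks when their supports
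are finite.

For even $p$ the uniform measure is a minimizer, while for $0<p<2$ the
minimizers live on $d$ orthogonal lines \cite{EO}. Bilyk, Glazyrin,
Matzke, Park, and Vlasiuk conjectured that all minimizers have finite
support unless $p$ is an even integer \cite[Conjecture~1.1]{BGMPV1}. They
showed that the supports then have no interior points, and they settled
the cases governed by tight designs \cite{BGMPV2}. Park \cite{Park1}
recently proved the conjecture for a dense set of exponents in every
dimension.

To state his result, let $e(p)$ be the minimum of $I_p$, let $\Min_p$ be
the set of minimizers, and put
\[
 F_\mu(x)=\int K_p(x,y)\,d\mu(y),\qquad
 D_m=\binom{d+m-1}{m},\qquad
 R_{d,a}=\begin{cases}D_a,&a\text{ even},\\D_{2a},&a\text{ odd}.\end{cases}
\]

\begin{theorem}[Rational exponents; {\cite[Theorem~1.1]{Park1}}]
\label{thm:rational}
Suppose that $p=a/b$ for coprime positive integers $a$ and $b$.
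\begin{enumerate}
\item Given $\mu\in\Min_p$, one can find $\nu\in\Min_p$, supported on at
most $R_{d,a}$ points of $\supp\mu$, such that $F_\nu=F_\mu$ on
$\supp\mu$.
\item If $K_p$ is positive semidefinite on some infinite compact subset
of $\Sph$, then $b<d$. In particular, all minimizers of $I_p$ are
finitely supported when $b\ge d$.
\end{enumerate}
\end{theorem}

The difficulty is in part (2). The proof in \cite{Park1} lifts the set by
a feature map, takes a real Zariski closure, and selects a Nash arc in it.
The arc is then completed to a compact Riemann surface, and the kernel
identity is extended to this surface in both variables. Finally, a count
of divisors shows that some function $x\mapsto x\cdot y$ has a zero outside
the exceptional set of a meromorphic Wronskian. The sequel \cite{Park2}
treats more general kernels and adds an explicit support bound. Its
denominator criterion again rests on Nash curve selection and on this
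divisor count \cite[Lemma~4.2]{Park2}.

We choose the point first and the function afterwards. The relation
$g=f^p$ implies the bilinear equation $fg'=pf'g$. When $f$ and $g$ range
over finite-dimensional spaces, the $f$ for which this equation has a
nonzero solution form a projective algebraic set. If that set is infinite,
it meets the hyperplane $f(t_0)=0$ for any prescribed $t_0$. So there is no
need to continue the functions until a zero appears, and the curve on which
they live need not be algebraic or compact. This removes the lift, the
Zariski closures, the Nash arc, the normalization, and the divisor count.

The argument uses only finite rank. The \emph{rank} of $K_p$ on $S$ is the
dimension of the span of the functions $K_p(\cdot,y)|_S$ with $y\in S$.
Equivalently, it is the supremum of the ranks of the matrices
$(K_p(x_i,x_j))_{i,j}$ with $x_i\in S$.

\begin{theorem}[Finite rank bounds the denominator]\label{thm:rank}
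Let $p>0$ be real. If $K_p$ has finite rank on an infinite set
$S\subseteq\Sph$, then $mp$ is an integer for some
$m\in\{1,\ldots,d-1\}$.
\end{theorem}

For irrational $p$ this gives \cite[Theorem~1.2]{Park1}, which was deduced
there from a theorem of Cheng, Di~Scala, and Yuan \cite{CDY}. That case
was reproved without positivity in \cite[Theorem~3.3]{Park2}, by an
argument separate from the rational one. Theorem~\ref{thm:rank} does not
settle any further case of the conjecture. The contribution is the proof,
and specifically the hyperplane step in Lemma~\ref{lem:key}.

The other ideas have earlier sources. The rank bound, the use of
Carath\'eodory's theorem, and the comparison of vanishing orders with a
Wronskian are from \cite{Park1}. So is the enlargement of $S$ to an
analytic set, which is used there for irrational exponents. Logarithmic
derivatives and their residues are applied to irrational exponents, on a
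normalized algebraic curve, in \cite[Section~3]{Park2}. A relative of
Lemma~\ref{lem:key} in differential algebra is the theorem of Harris and
Sibuya \cite{HS} on $n$th roots of solutions of linear differential
equations of order at most $n$; see also \cite{Sperber}. None of the results
of these papers is assumed below.

Throughout, $\D$ is the open unit disc in $\C$, and
$z\cdot w=\sum_i z_iw_i$ is bilinear on $\C^d$.

\section{Positivity on a minimizing support}\label{sec:variations}

Minimality enters only through the following well-known lemma; see
\cite{BGMPV1,Bjorck,FS}.

\begin{lemma}[Constant potential and positivity]\label{lem:psd}
Let $\mu\in\Min_p$ and $S=\supp\mu$. Then $F_\mu=e(p)>0$ on $S$, and $K_p$
is positive semidefinite on $S$.
\end{lemma}

\begin{proof}
The kernel is nonnegative, and it is positive near the diagonal, so
$e(p)>0$. For bounded real Borel functions $\phi,\psi$, set
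\[
 Q(\phi,\psi)=\iint\bigl(K_p(x,y)-e(p)\bigr)\phi(x)\psi(y)\,d\mu(x)\,d\mu(y).
\]
For small real $t$, the measure $(1+t\phi)\mu$ is a positive multiple of a
probability measure. Hence
\[
 0\le Q(1+t\phi,1+t\phi)=2t\,Q(\phi,1)+t^2Q(\phi,\phi),
\]
which forces $Q(\phi,1)=0$ and $Q(\phi,\phi)\ge0$. The first relation, for
all $\phi$, says that $F_\mu=e(p)$ almost everywhere, and therefore on $S$
by continuity. In the second take
$\phi=\sum_i c_i\mathbf 1_{B_i}/\mu(B_i)$, with balls $B_i$ shrinking to
their centers $x_i\in S$. In the limit,
$\sum_{i,j}c_ic_jK_p(x_i,x_j)\ge e(p)(\sum_i c_i)^2\ge0$.
\end{proof}

\section{Finite rank and the denominator bound}\label{sec:rational}

\subsection{Replacement by finitely many atoms}

This subsection follows \cite{Park1} with minor shortcuts.

\begin{lemma}[Rank bound]\label{lem:rank}
If $K_{a/b}$ is positive semidefinite on $S\subseteq\Sph$, then its rank on
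$S$ is at most $R_{d,a}$.
\end{lemma}

\begin{proof}
If the rank is at least $n$, then some matrix
$(K_{a/b}(x_i,x_j))_{i,j=1}^n$ with $x_i\in S$ is positive definite. By
Schur's product theorem, its entrywise positive integer powers are positive
definite as well. The $2b$th power is $((x_i\cdot x_j)^{2a})$. Its columns
are the values at $x_1,\ldots,x_n$ of homogeneous polynomials of degree
$2a$, so $n\le D_{2a}$. For even $a$, the $b$th power is
$((x_i\cdot x_j)^a)$, and so $n\le D_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}\textup{(1)}]
Put $S=\supp\mu$. By Lemmas~\ref{lem:psd} and~\ref{lem:rank}, the functions
$k_y=K_p(\cdot,y)|_S$, $y\in S$, form a compact subset of a space of
dimension at most $R_{d,a}$. They lie in an affine hyperplane of that space,
because $\int k_y\,d\mu=e(p)>0$. Their $\mu$-average $F_\mu|_S$ belongs to
their convex hull. By Carath\'eodory's theorem it is a convex combination
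$\sum_iw_ik_{y_i}$ with at most $R_{d,a}$ terms. For
$\nu=\sum_iw_i\delta_{y_i}$ we obtain $F_\nu=F_\mu=e(p)$ on $S$, and hence
$I_p(\nu)=\int F_\nu\,d\nu=e(p)$.
\end{proof}

\subsection{A zero at a prescribed point}

We need two classical facts.
\begin{itemize}
\item[(W)] The Wronskian of linearly independent holomorphic functions on
$\D$ is not identically zero \cite{BD}.
\item[(H)] An infinite complex projective algebraic set meets every
hyperplane \cite[Theorem~I.7.2]{Hartshorne}. That is, if a family of
homogeneous polynomials on $\C^r$ has infinitely many pairwise
nonproportional common zeros, then it has a nonzero common zero in the
kernel of any given linear form.
\end{itemize}

\begin{lemma}[Prescribed zero]\label{lem:key}
Let $p>0$, and let $U,V$ be finite-dimensional complex vector spaces of
holomorphic functions on $\D$. Suppose that, for infinitely many pairwise
nonproportional $f\in U$, the equation
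\begin{equation}\label{eq:bilinear}
 fg'=pf'g
\end{equation}
has a nonzero solution $g\in V$. Then $mp$ is an integer for some integer
$m$ with $1\le m<\dim U$.
\end{lemma}

\begin{proof}
By (W), fix $t_0\in\D$ at which the Wronskian of a basis of $U$ is nonzero.
Then $\ord_{t_0}f<\dim U$ for every nonzero $f\in U$.

For $f\in U$, the linear map $g\mapsto fg'-pf'g$ sends $V$ into a fixed
finite-dimensional space, and its matrix depends linearly on $f$.
Equation~\eqref{eq:bilinear} has a nonzero solution exactly when all minors
of size $\dim V$ of this matrix vanish. These minors are homogeneous
polynomials in $f$. By (H), applied to the linear form $f\mapsto f(t_0)$,
there are nonzero $f\in U$ and $g\in V$ that satisfy \eqref{eq:bilinear}
and $f(t_0)=0$.

Let $m=\ord_{t_0}f$, so that $1\le m<\dim U$. Taking residues at $t_0$ in
$g'/g=pf'/f$ gives $mp=\ord_{t_0}g$, which is an integer.
\end{proof}

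\subsection{From an infinite set to a disc}

The remaining input is a basic property of analytic sets.
\begin{itemize}
\item[(D)] If the common zero set $Z$ of a family of holomorphic functions
on an open set $\Omega\subseteq\C^n$ has an accumulation point in $\Omega$,
then there is a nonconstant holomorphic map $\gamma:\D\to\Omega$ with image
in $Z$.
\end{itemize}
Indeed, $Z$ is an analytic set of positive dimension, so near a suitable
regular point it is a complex manifold of positive dimension
\cite[Chapter~1]{Chirka}. The disc is not required to pass through the
accumulation point. A direct proof is recalled in Section~\ref{sec:disc}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Finite rank passes to subsets. We may therefore assume that $S$ is a
sequence of distinct points converging to $x_0\in\Sph$, each at distance
less than $1/2$ from $x_0$. Pass to an infinite subset whose linear span has
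the least possible dimension, and replace $\R^d$ by that span. Lowering $d$
only strengthens the conclusion. Now
\begin{equation}\label{eq:span}
 \text{every infinite subset of $S$ spans $\R^d$.}
\end{equation}

Let $\Omega\subset\C^d$ be the open ball of radius $1/2$ about $x_0$. For
$z\in\Omega$ and $y\in S$ we have
$\abs{z\cdot y-1}=\abs{(z-y)\cdot y}<1$, so the principal power
$(z\cdot y)^p$ is holomorphic in $z$. It equals $K_p(z,y)$ when $z\in S$.
Since the rank is finite, there are $y_1,\ldots,y_R\in S$ and real numbers
$c_j(y)$ such that every $z\in S$ solves the system
\begin{equation}\label{eq:system}
 z\cdot z=1,\qquad
 (z\cdot y)^p=\sum_{j=1}^Rc_j(y)\,(z\cdot y_j)^p\quad\text{for all }y\in S.
\end{equation}
By (D), there is a nonconstant holomorphic map $\gamma:\D\to\Omega$ all of
whose values solve \eqref{eq:system}. Set
\[
 f_y=\gamma\cdot y,\qquad
 U=\spanop_\C\{\gamma_1,\ldots,\gamma_d\},\qquad
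 V=\spanop_\C\{f_{y_1}^p,\ldots,f_{y_R}^p\}.
\]
For each $y\in S$ we have $f_y\in U$ and $0\ne f_y^p\in V$, and the pair
$(f_y,f_y^p)$ satisfies \eqref{eq:bilinear}.

Suppose that $f_y$ were a scalar multiple of a single function $h\in U$ for
infinitely many $y\in S$. Then \eqref{eq:span} would give $\gamma=hw$ for a
constant vector $w\in\C^d$. The equation $h^2\,(w\cdot w)=1$ would make $h$
constant, and hence $\gamma$ too. So infinitely many of the $f_y$ are
pairwise nonproportional. Lemma~\ref{lem:key} now applies, and
$\dim U\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}\textup{(2)}]
If $K_{a/b}$ is positive semidefinite on an infinite set, it has finite rank
there by Lemma~\ref{lem:rank}. Theorem~\ref{thm:rank} gives $b\mid ma$ for
some $1\le m<d$. As $a$ and $b$ are coprime, $b\le m<d$. By
Lemma~\ref{lem:psd}, this applies to any minimizer with infinite support.
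\end{proof}

The range of $m$ in Theorem~\ref{thm:rank} cannot be reduced, as an example
from \cite{Park1} shows. The unit vectors $(\cos t,\sin t)^{\otimes b}$ lie
in a space of dimension $b+1$, and on a short arc of this curve $K_{a/b}$
becomes the finite-rank kernel $\cos^a(s-t)$. Thus $K_p$ has finite rank on
some infinite subset of $\Sph$ if and only if $p$ is rational with reduced
denominator less than $d$.

\section{Holomorphic discs in zero sets}\label{sec:disc}

For completeness we derive the textbook fact (D) from the Weierstrass
preparation theorem by the usual elimination argument.

\begin{proof}[Proof of \textup{(D)}]
We use induction on $n$. Let $\cF$ be the complex span of the given family,
and assume that $\Omega$ is a ball about the accumulation point $0$. If
$\cF=\{0\}$, any small disc will do. For $n=1$ this is the only case, by the
identity theorem.

Otherwise choose $0\ne h\in\cF$. After a linear change of coordinates,
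Weierstrass preparation gives a polydisc
$\Omega'\times\Delta\subset\Omega$ about $0$, where
$\Omega'\subset\C^{n-1}$, and a monic polynomial $P(w,\cdot)$ with
coefficients holomorphic in $w\in\Omega'$, whose roots
$\zeta_1(w),\ldots,\zeta_k(w)$ are exactly the zeros of $h(w,\cdot)$ in
$\Delta$. For $f\in\cF$ put
\[
 N_f(w)=\prod_{j=1}^kf(w,\zeta_j(w)).
\]
This is holomorphic on $\Omega'$, since it is a polynomial in the power sums
\[
 \sum_{j=1}^kf(w,\zeta_j(w))^\ell
 =\frac1{2\pi i}\oint f(w,\zeta)^\ell\,
   \frac{\partial_\zeta P(w,\zeta)}{P(w,\zeta)}\,d\zeta,
\]
where the contour is a circle in $\Delta$ around the roots. Every $N_f$
vanishes on the projection of $Z\cap(\Omega'\times\Delta)$ to $\Omega'$.
The projected set accumulates at $0$, because each fiber has at most $k$
points. By induction there is a nonconstant holomorphic map
$w:\D\to\Omega'$ with $N_f\circ w=0$ for all $f\in\cF$.

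Choose a parameter at which $P(w(t),\cdot)$ has the largest number of
distinct roots. On a small disc about it the multiplicities are constant, so
the roots can be labelled as holomorphic functions
$\xi_1(t),\ldots,\xi_k(t)$. The maps $\Gamma_j=(w,\xi_j)$ on this disc are
nonconstant. For each $f\in\cF$ the product $\prod_jf\circ\Gamma_j$
vanishes identically, and hence so does one of its factors. Thus $\cF$ is
the union of the $k$ subspaces $\{f:f\circ\Gamma_j=0\}$. A complex vector
space is not a finite union of proper subspaces, so some $\Gamma_j$ takes
its values in $Z$. Reparametrizing the small disc by $\D$ gives $\gamma$.
\end{proof}

\end{document}
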